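\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\O}{\mathrm{O}}

\title{Non-Holonomicity of Elementary Sequences\\ via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Bell, Gerhold, Klazar, and Luca proved that a rational expression in $n$, $\log n$, and $\arctan n$
defines a holonomic sequence only if it is a rational function of $n$. Their proof rests on
Khovanski\u\i's theory of fewnomials. We give a short proof of a more general statement, using only
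a comparison of leading terms, the identity theorem, and Liouville's theorem.
We also obtain short proofs of their theorems on algebraic, factorial, and exponential sequences.
\end{abstract}

\section{Introduction}

Given polynomials $p_0,\dots,p_d\in\C[z]$, not all zero, write
\begin{equation}\label{eq:L}
  Lf(z):=p_0(z)f(z)+p_1(z)f(z+1)+\dots+p_d(z)f(z+d).
\end{equation}
The sequence $(f(n))$ is {\em holonomic} (P-recursive) if there is such an operator $L$ with $Lf(n)=0$
for all large integers $n$; see Stanley~\cite{St} for background. After shifting the index, we may and
always will assume that $p_0\neq0$. A nonzero rational function $f$ defines a holonomic sequence, since
$f(z+1)/f(z)$ is rational, and so does $f=0$. This suggests the following

\bigskip\noindent
{\bf Question.} For which classes of functions $f$ are the rational functions the only members that
define holonomic sequences?

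\bigskip\noindent
Gerhold~\cite{Ge} showed that $\log n$ is not holonomic if Schanuel's conjecture is true. Flajolet, Gerhold,
and Salvy~\cite{FGS05} removed the hypothesis by studying singularities of generating functions, an
approach that they later extended with Lindel\"of integrals~\cite{FGS10}. Klazar~\cite{Kl} treated $\log n$ by
Rolle's theorem. Bell, Gerhold, Klazar, and Luca~\cite[Theorem~6]{BGKL} then proved that the whole field
$\R(z,\log z,\arctan z)$ is a class of the kind we ask for. To pass from $Lf(n)=0$ to $Lf\equiv0$, they use
Khovanski\u\i's finiteness theorem for the simple zeros of real elementary functions~\cite{Kh}, together with
a bound on multiplicities that comes from linear differential equations. They then refute $Lf\equiv0$ by
means of the singularities at $0$ and $\im$.

We keep the idea, due to~\cite{Kl,BGKL}, of turning the recurrence into a functional equation, but we
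examine $f$ only near infinity. There a single asymptotic estimate serves two purposes. It shows that
$Lf\equiv0$, and it allows us to conclude by Liouville's theorem. We need no theory of zeros of elementary
functions and no differential equations, and we never have to locate a singularity of $f$.

Sections~\ref{se:method} and~\ref{se:log} contain the complete proof of the main result,
Theorem~\ref{thm:main}. The next two sections are supplements. Section~\ref{se:alg} applies the same method
to algebraic and factorial sequences, and Section~\ref{se:exp} treats exponential sequences and zeta
values by a separate elementary argument.

\section{The Proving Method}\label{se:method}

We start with the classical device that continues the Gamma function to the left (cf.~\cite{No}). In
contrapositive form, it is what underlies condition~(A1) of~\cite{BGKL}.

\begin{lemma}\label{le:cont}
If $f$ is meromorphic and satisfies $Lf\equiv0$ in a half-plane $\Re(z)>R$, then $f$ extends to a meromorphic
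function on $\C$.
\end{lemma}
\begin{proof}
If $f$ has been extended to $\Re(z)>c$, then $-p_0(z)^{-1}\sum_{k=1}^d p_k(z)f(z+k)$ is meromorphic for
$\Re(z)>c-1$ and equals $f$ for $\Re(z)>R$. This extends $f$ to $\Re(z)>c-1$, and we iterate.
\end{proof}

For $R\ge1$, consider the slit neighborhood of infinity
\[
  D_R:=\{z\in\C:|z|>R\}\setminus{]{-\infty},0]}.
\]
It is connected, contains the half-plane $\Re(z)>R$, and is dense in $\{|z|>R\}$. We say that $f$ has
{\em polynomial growth} on a subset of $D_R$ if $|f(z)|\le C|z|^N$ there, for some constants $C$ and $N$.

\begin{proposition}\label{prop:liou}
If $f$ is analytic and of polynomial growth on $D_R$, and $Lf\equiv0$ for $\Re(z)>R$, then $f$ is rational.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:cont}, a meromorphic function $g$ on $\C$ agrees with $f$ for $\Re(z)>R$, hence on $D_R$ by the
identity theorem. Since $D_R$ is dense in $\{|z|>R\}$, the bound $|g(z)|\le C|z|^N$ excludes poles of $g$ in
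$\{|z|>R\}$ and persists there by continuity. Thus $g$ has finitely many poles. Multiplying by a nonzero
polynomial that cancels them, we get an entire function that is $\O(|z|^{N'})$ at infinity for some $N'$.
By Liouville's theorem, it is a polynomial.
\end{proof}

The pattern of this proof (continue, bound the growth, deduce rationality) is familiar from other functional
equations. See, e.g., the treatment of Mahler equations by Sch\"afke and Singer~\cite{SS}, whose last step
follows Rand\'e.

\section{The Logarithm and the Arctangent}\label{se:log}

Let $\M$ be the field of functions meromorphic at infinity, that is, of series $\sum_{j\le \mu}c_jz^j$ with
$\mu\in\Z$ that converge for large $|z|$. Let $\log z$ be the principal branch, and let $\M(\log z)$ be the
field of quotients of polynomials in $\log z$ with coefficients in $\M$. We identify functions that agree on
some $D_R$. The following lemma is a comparison of orders of growth in the manner of Hardy~\cite{Ha}. What
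matters for us is that it holds right up to the slit.

\begin{lemma}\label{le:lead}
Every nonzero $g\in\M(\log z)$ is analytic on some $D_R$ and satisfies
\[
  g(z)\sim c\,z^\mu(\log z)^\nu\qquad\text{as } |z|\to\infty,\ \text{uniformly in } D_R,
\]
for some $c\neq0$ and $\mu,\nu\in\Z$. In particular, for large $R$ it has polynomial growth and no zeros on $D_R$.
\end{lemma}
\begin{proof}
By taking quotients, it suffices to treat a finite sum $g=\sum_j a_j(z)(\log z)^j$ with nonzero $a_j\in\M$.
Write $a_j(z)\sim c_jz^{\mu_j}$ with $c_j\ne0$. Let $\mu$ be the largest $\mu_j$, and let $\nu$ be the largest $j$
with $\mu_j=\mu$. Since $\log|z|\le|\log z|\le\log|z|+\pi$ on $D_R$, the summand $j=\nu$ dominates all the others.
\end{proof}

\begin{theorem}\label{thm:main}
A function $f\in\M(\log z)$ defines a holonomic sequence $(f(n))$ if and only if it is rational. In particular,
the same is true of every $f\in\R(z,\log z,\arctan z)$ that is analytic on a domain containing the positive reals.
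\end{theorem}
\begin{proof}
Rational functions were dealt with in the introduction. Suppose that $f\in\M(\log z)$ is nonzero and that $Lf(n)=0$
for large $n$. The field $\M$ is closed under shifts, and
\[
  \log(z+k)=\log z+\log(1+k/z),\qquad\text{where } \log(1+k/z)\in\M.
\]
Hence $Lf\in\M(\log z)$. As $Lf$ has arbitrarily large positive zeros, Lemma~\ref{le:lead} gives $Lf\equiv0$.
By the same lemma, $f$ is analytic and of polynomial growth on some $D_R$. Proposition~\ref{prop:liou} now shows
that $f$ is rational.

For real $z>1$ we have $\arctan z=\pi/2-z^{-1}+z^{-3}/3-\cdots$, and this series lies in $\M$. Thus any
$f\in\R(z,\log z,\arctan z)$ agrees for large real $z$ with an element of $\M(\log z)$. If $(f(n))$ is holonomic,
then $f$ agrees with a rational function for large real $z$, hence throughout its domain.
\end{proof}

The second assertion is~\cite[Theorem~6]{BGKL}. The first one allows, in addition, complex coefficients and any
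number of ingredients such as $\e^{1/z}$, $\sin(1/z)$, $\sqrt{z^2+1}$, and $\log(z+1)$.

\section{Algebraic and Factorial Sequences}\label{se:alg}

If no leading term is available, polynomial growth alone still yields $Lf\equiv0$. This is a weak form of
Carlson's theorem, and it follows from Blaschke's classical argument, which we recall.

\begin{lemma}\label{le:bla}
Let $G$ be analytic and of polynomial growth for $\Re(z)>R$. If $G$ vanishes at all large integers, then $G\equiv0$.
\end{lemma}
\begin{proof}
After translating by an integer and dividing by a power of $z+1$, we may assume that $G$ is analytic for
$\Re(z)\ge0$, tends to $0$ at infinity there, and vanishes at $1,2,\dots$. Let $C$ be a bound for $|G|$ on the
imaginary axis. The maximum principle, applied to $G(z)\prod_{n=1}^m(z+n)/(z-n)$, gives
\[
  |G(x)|\le C\prod_{n=1}^m\Bigl|1-\frac{2x}{x+n}\Bigr|,\qquad x>0.
\]
The product tends to $0$ as $m\to\infty$, because the harmonic series diverges.
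\end{proof}

\begin{theorem}\label{thm:gen}
Let $f$ be analytic and of polynomial growth on some $D_R$. Then $(f(n))$ is holonomic if and only if $f$ is rational.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:bla} to $Lf$, and then Proposition~\ref{prop:liou}.
\end{proof}

This covers $\log\log n$, $\exp\sqrt{\log n}$, and $n^\alpha$ with $\alpha\in\C\setminus\Z$. It also gives Theorem~12
of~\cite{BGKL}, without recourse to B\'ezout's theorem.

\begin{corollary}
An algebraic function $f$, analytic near ${[1,\infty[}$, defines a holonomic sequence if and only if it is rational.
\end{corollary}
\begin{proof}
Let $f^s+r_1f^{s-1}+\dots+r_s=0$ be the minimal equation of $f$ over $\C(z)$. For large $R$, the simply connected
domain $D_R$ contains no pole of an $r_j$ and no zero of the discriminant. So $f$ continues analytically from
${]R,\infty[}$ to $D_R$, where $|f|\le1+\max_j|r_j|$. Now Theorem~\ref{thm:gen} applies.
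\end{proof}

Next comes Theorem~8 of~\cite{BGKL}. Powers of $\Gamma$ are defined by the usual branch of $\log\Gamma$ in the right
half-plane. As in~\cite{BGKL}, we first divide the recurrence by $f$.

\begin{theorem}
Let $u_1,\dots,u_s\in\C$ be distinct, let $\alpha_1,\dots,\alpha_s\in\C$, and put
$f(z)=\prod_j\Gamma(z-u_j)^{\alpha_j}$. Then $(f(n))$ is holonomic if and only if all $\alpha_j$ are integers.
\end{theorem}
\begin{proof}
Put $h(z):=f(z+1)/f(z)=\prod_j(z-u_j)^{\alpha_j}$. If all $\alpha_j$ are integers, then $h$ is rational and $(f(n))$
is holonomic. Conversely, let $Lf(n)=0$ for large $n$. The function
$Lf/f=\sum_kp_k(z)h(z)\cdots h(z+k-1)$ has polynomial growth in a right half-plane, so $Lf\equiv0$ by
Lemma~\ref{le:bla}. By Lemma~\ref{le:cont}, $f$ and hence $h$ extend meromorphically to $\C$. Therefore the
residues of $h'/h=\sum_j\alpha_j/(z-u_j)$ are integers.
\end{proof}

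\section{Exponential Sequences and Zeta Values}\label{se:exp}

For exponential sequences, leading terms suffice and no complex analysis is needed. We remove one term at a time,
as is done for the zeta function in~\cite[Section~6]{BGKL}. An elementary limit argument for the special case
$1/(2^n\pm1)$ is credited to Chyzak in~\cite{FGS10}.

Let $N$ be the largest degree of the $p_k$ in~\eqref{eq:L}, and let $b_k$ be the coefficient of $z^N$ in $p_k$.
The characteristic polynomial $\chi(X):=\sum_kb_kX^k$, known from Poincar\'e's theorem on recurrences, is nonzero and
has degree at most $d$.

\begin{lemma}\label{le:peel}
Let $t(n)=r(n)\lambda^n$, where $r$ is a nonzero rational function and $\lambda>0$. Suppose that $Lf(n)=0$ for large $n$
and that $f(n)=t(n)+\O(\rho^n)$ with $0<\rho<\lambda$. Then $\chi(\lambda)=0$, and $L(f-t)(n)=0$ for large $n$.
\end{lemma}
\begin{proof}
We have $Lt(n)=s(n)\lambda^n$, where $s(x)=\sum_kp_k(x)r(x+k)\lambda^k$ is rational. On the other hand,
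$Lt(n)=L(t-f)(n)=\O(n^N\rho^n)$. So $s(n)$ decays exponentially, which forces $s=0$. This proves the second claim.
For the first, divide $s(x)$ by $x^Nr(x)$ and let $x\to\infty$.
\end{proof}

The following is Theorem~10 of~\cite{BGKL}, whose proof there uses resultants and Khovanski\u\i's theorem. Since we
work with functions and not with formal expressions, we need not assume that the $\log\alpha_j$ are linearly
independent over $\Q$.

\begin{theorem}
Let $\alpha_1,\dots,\alpha_m>0$ and $f\in\R(x,\alpha_1^x,\dots,\alpha_m^x)$. If $(f(n))$ is holonomic, then $f$ lies in
the ring $\mathcal{E}:=\R(x)[\alpha_1^{\pm x},\dots,\alpha_m^{\pm x}]$.
\end{theorem}
\begin{proof}
A nonzero element of $\mathcal{E}$ is a finite sum of nonzero terms $r(x)\lambda^x$ with distinct bases $\lambda$ from
the group generated by the $\alpha_j$. Call the term with the largest base its leading term; this is a unit of
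$\mathcal{E}$. Hence we can write $f=A/B$, where $A,B\in\mathcal{E}$ and $B$ has leading term $1$, so that $B(n)\to1$.

Suppose that $Lf(n)=0$ for large $n$. If $A\ne0$, let $t=r(x)\lambda^x$ be its leading term. All bases in $A_1:=A-tB$ are
smaller than $\lambda$, so $f-t=A_1/B$ is $\O(\rho^x)$ for some $\rho<\lambda$. By Lemma~\ref{le:peel},
$\chi(\lambda)=0$, and $A_1/B$ satisfies the same recurrence as $f$. Repeat with $A_1$ in place of $A$. The bases so
obtained are strictly decreasing roots of $\chi$, so the numerator becomes zero after at most $d$ steps. Thus $f$ is a
sum of at most $d$ terms from $\mathcal{E}$.
\end{proof}

For completeness, here is the argument of~\cite[Proposition~15]{BGKL} in this language.

\begin{proposition}
The sequence $(\zeta(2n+1))_{n\ge1}$ is not holonomic.
\end{proposition}
\begin{proof}
The tails $f_j(n)=\sum_{\ell\ge j}\ell^{-2n-1}$ satisfy $f_j(n)=j^{-2n-1}+f_{j+1}(n)$ and
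$f_{j+1}(n)=\O((j+1)^{-2n})$. If $Lf_1(n)=0$ for large $n$, then Lemma~\ref{le:peel} and induction give
$\chi(j^{-2})=0$ for every $j\ge1$, which is impossible.
\end{proof}

\section{Comments and Remarks}

The growth bound in Proposition~\ref{prop:liou} has to hold up to the slit. The function $\psi=\Gamma'/\Gamma$ is analytic
on $D_1$ and satisfies $\psi(z)\sim\log z$ in every sector $|\arg z|\le\pi-\varepsilon$. It is not rational, and yet
$\psi(n+1)-\psi(n)=1/n$ shows that $(\psi(n))$ is holonomic. In our proof, the poles of $\psi$ on the negative axis are
what separates the harmonic numbers from $\log n$.

We have not reproved Theorem~7 of~\cite{BGKL}, which admits functions of exponential growth and combines
Lemma~\ref{le:cont} with the full strength of Carlson's theorem. Nor does our method reach sequences such as
$1/(n!+1)$; for these, see~\cite{FGS10}.

\begin{thebibliography}{10}

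\bibitem{BGKL}
{\sc J.~P. Bell, S.~Gerhold, M.~Klazar, and F.~Luca}, {\em Non-holonomicity of sequences defined via elementary
functions}, Ann. Comb., 12 (2008), pp.~1--16. Results are numbered as in the May 2006 preprint, arXiv:math/0605142.

\bibitem{FGS05}
{\sc P.~Flajolet, S.~Gerhold, and B.~Salvy}, {\em On the non-holonomic character of logarithms, powers, and the $n$th
prime function}, Electron. J. Combin., 11(2) (2005), A2.

\bibitem{FGS10}
{\sc P.~Flajolet, S.~Gerhold, and B.~Salvy}, {\em Lindel\"of representations and (non-)holonomic sequences},
Electron. J. Combin., 17 (2010), R3.

\bibitem{Ge}
{\sc S.~Gerhold}, {\em On some non-holonomic sequences}, Electron. J. Combin., 11 (2004), R87.

\bibitem{Ha}
{\sc G.~H. Hardy}, {\em Orders of Infinity}, Cambridge University Press, 1910.

\bibitem{Kh}
{\sc A.~G. Khovanski\u\i}, {\em Fewnomials}, American Mathematical Society, 1991.

\bibitem{Kl}
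{\sc M.~Klazar}, {\em Non-holonomicity of the sequence $\log1,\log2,\log3,\dots$}, arXiv:math/0502141, 2005.

\bibitem{No}
{\sc N.~E. N\"orlund}, {\em Vorlesungen \"uber Differenzenrechnung}, Springer, 1924.

\bibitem{SS}
{\sc R.~Sch\"afke and M.~F. Singer}, {\em Mahler equations and rationality}, arXiv:1605.08830, 2016.

\bibitem{St}
{\sc R.~P. Stanley}, {\em Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
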